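# The kernel of the Galatius–Venkatesh homomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal R$ be the minimal derived deformation ring attached to a cohomological cuspidal representation of $\mathrm{GL}(N)$ over a CM field. We extend the Galatius–Venkatesh homomorphism, integrally and in all degrees, to an algebra homomorphism from $\pi_\bullet(\mathcal R)$ to the exterior algebra of the dual adjoint Selmer group. We compute its kernel and cokernel without using the Calegari–Geraghty conjectures. When the deformation ring is finite, we also obtain an exact formula for the congruence module in each degree. The injectivity stated by Tilouine and Urban then holds only for flat complete intersections. We show that it fails for symmetric powers of elliptic curves, with kernels of unbounded exponent over CM fields of a fixed degree.

## 1. Introduction

Fix $N\ge2$ and a CM field $F$, and put $\ell_0=N[F^+:\mathbb Q]-1$. Let $\pi$ be a cohomological cuspidal representation of $\mathrm{GL}_N(\mathbb A_F)$ of squarefree Iwahori level $\mathfrak n$, and let $p>N$ be prime to $\mathfrak n$. We write $\rho\colon G_F\to \mathrm{GL}_N(\mathcal O)$ for its Galois representation. Here $\mathcal O$ is the valuation ring of a $p$-adic field $K$, with uniformizer $\varpi$ and residue field $k$. We put $\mathcal O_m=\mathcal O/\varpi^m$, and $\operatorname{lg}$ denotes length over $\mathcal O$. We make the following assumptions.

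**(IRR)** $\zeta_p\notin F$, and $\bar\rho|_{G_{F(\zeta_p)}}$ is absolutely irreducible.

**(MIN)** For $v\mid\mathfrak n$, the group $\rho(I_v)$ is unipotent and $\bar\rho(I_v)$ contains a regular unipotent element.

**(LOC)** At the places above $p$, either $\rho$ is Fontaine–Laffaille, or it is ordinary and strongly distinguished (see §2.1).

Let $R$ be the corresponding minimal deformation ring, $\lambda\colon R\to\mathcal O$ the point given by $\rho$, and $\mathcal R$ the derived deformation ring. Consider the Selmer groups
$$\mathrm{Sel}=H^1_{\mathcal L}(F,\mathrm{Ad}\rho\otimes K/\mathcal O),\qquad \mathrm{Sel}^*_m=H^1_{\mathcal L^\perp}(F,(\mathrm{Ad}\rho)^*(1)\otimes\mathcal O_m),$$
and put $\mathrm{Sel}^*=\varinjlim \mathrm{Sel}_m^*$ and $S=\varprojlim \mathrm{Sel}^*_m$. The Galatius–Venkatesh maps $GV_m\colon\pi_1(\mathcal R)\otimes_R\mathcal O_m\to\mathrm{Sel}^*_m$ have a direct limit
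$$GV\colon \pi_1(\mathcal R)\otimes_RK/\mathcal O\longrightarrow \mathrm{Sel}^*.$$

Galatius and Venkatesh [GV] identify $\pi_\bullet(\mathcal R)$ with $\bigwedge^\bullet S$ when the localized Hecke algebra $\mathbb T$ is $\mathcal O$. Molin [Mo] obtains such an identification in characteristic zero. The integral question in the presence of congruences is the subject of Tilouine and Urban [TU].

They work under a list $(\mathcal H)$ of hypotheses. It includes conjectures on Galois representations for torsion classes, on their local properties, and on vanishing of mod $p$ cohomology. Their Theorem 2 states that $GV$ is injective, with finite cokernel of the same length as $\mathrm{Sel}$. Their Theorem 3 gives higher maps for $p>\ell_0$, defined on auxiliary groups built from $\pi_j(\mathcal R^{\otimes j})$. Maps on $\pi_j(\mathcal R)$ itself, and injectivity in higher degrees, are left open.

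In place of the conjectures in $(\mathcal H)$ we assume only

**(FIN)** $\mathrm{Sel}$ is finite.

This condition is necessary for $S$ to have rank $\ell_0$, and it follows from $(\mathcal H)$. It is a theorem of A'Campo when $\bar\rho$ has enormous image and is decomposed generic (§2.3).

If $R$ is finite over $\mathcal O$, let $\mathsf e\in R\otimes K$ be the idempotent attached to $\lambda$. The *congruence module* of a finitely generated $R$-module $H$ is $\Psi(H)=\mathsf e\bar H/(\bar H\cap \mathsf e\bar H)$, where $\bar H$ is $H$ modulo $\mathcal O$-torsion. Our first result is proved in Sections 3 and 4.

**Theorem 1.** *Assume (IRR), (MIN), (LOC) and (FIN). Then $S$ is free of rank $\ell_0$, and $\varprojlim GV_m$ extends uniquely to a homomorphism of graded $\mathcal O$-algebras*
$$\mathrm{gv}_\bullet\colon\pi_\bullet(\mathcal R)\otimes_R\mathcal O\longrightarrow{\textstyle\bigwedge^\bullet}S .$$
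*The kernel of $\mathrm{gv}_j$ is the torsion submodule, and its cokernel $C_j$ is finite. Thus $GV^j=\mathrm{gv}_j\otimes K/\mathcal O$ is surjective, with kernel isomorphic to $C_j$. Moreover:*

1. *$C_1$ is the continuous André–Quillen homology group $D_1(R/\mathcal O;\mathcal O)$, and there is an exact sequence*
$$0\to D_1(R/\mathcal O;\mathcal O)\to\pi_1(\mathcal R)\otimes_RK/\mathcal O\xrightarrow{GV}\mathrm{Sel}^*\to\mathrm{Sel}^\vee\to0 .$$

2. *Each $C_j$ is computed from a presentation of $R$ by formula (3.1) below. If $C_1\cong\bigoplus_{i=1}^{\ell_0}\mathcal O/\varpi^{a_i}$, there are surjections*
$$\bigoplus_{|T|=j}\mathcal O/\varpi^{\sum_{i\in T}a_i}\twoheadrightarrow C_j\twoheadrightarrow\bigoplus_{|T|=j}\mathcal O/\varpi^{\max_{i\in T}a_i}\qquad(1\le j\le \ell_0),$$
*where $T$ runs over subsets of $\{1,\dots,\ell_0\}$.*

3. *$C_{\ell_0}\cong\mathcal O/\varpi^\delta$ with $\delta\le\operatorname{lg}\mathrm{Sel}$, and $\varpi^\delta$ kills every $C_j$.*

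4. *$GV^j$ is injective for one $j\in[1,\ell_0]$ if and only if it is injective for all $j$. This happens if and only if $R\cong\mathcal O[[x_1,\dots,x_n]]/(f_1,\dots,f_n)$ for some $n$.*

5. *If $R$ is finite over $\mathcal O$, then for $0\le j\le\ell_0$*
$$\operatorname{lg}C_j+\operatorname{lg}C_{\ell_0-j}+\operatorname{lg}\Psi(\pi_j(\mathcal R))=\binom{\ell_0}{j}\operatorname{lg}\mathrm{Sel}.$$
*In particular $\delta=\operatorname{lg}\mathrm{Sel}-\operatorname{lg}\Psi(R)$ is the Wiles defect of $R$.*

Let $H^\bullet_{\mathfrak m}$ be the localized integral cohomology of the locally symmetric space, and let $q_s$ be the top degree of the cuspidal range.

**Corollary 2.** *Assume (LOC) and $(\mathcal H)$. For $0\le j\le \ell_0$,*
$$\binom{\ell_0}{j}\operatorname{lg}\mathrm{Sel}-\operatorname{lg}\Psi(H^{q_s-j}_{\mathfrak m})=\operatorname{lg}\ker GV^j+\operatorname{lg}\ker GV^{\ell_0-j}.$$
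*For each $j$, this number is zero if and only if $\mathbb T$ is a complete intersection, flat over $\mathcal O$.*

Theorem 1 confirms the description of the cokernel in [TU, Theorem 2]. It also shows that the injectivity stated there would force every minimal Hecke algebra in this setting to be a flat complete intersection. Our second result, proved in Sections 5 and 6, shows unconditionally that injectivity fails.

**Theorem 3.** *Let $N\geq 2$, let $E/\mathbb Q$ be a semistable elliptic curve, and let $F_0$ be a CM field which is Galois and solvable over $\mathbb Q$. Let $p>2N+1$ be a prime of good reduction, unramified in $F_0$. Suppose that $G_{\mathbb Q}\to\mathrm{Aut}(E[p])$ is onto, and that $p\nmid\operatorname{ord}_v(\Delta_E)$ at every bad place $v$ of $F_0$. Put $r=(N-1)[F_0^+:\mathbb Q]$.*

*For every $m\geq1$ there is a cyclic CM extension $F/F_0$ of degree $p$ with the following properties. The representation $\rho=\mathrm{Sym}^{N-1}T_pE|_{G_F}$ is automorphic, has enormous residual image, and satisfies the hypotheses of Theorem 1. Its Galatius–Venkatesh homomorphism has kernel*
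$$\ker GV\cong\bigoplus_{i=1}^r\mathbb Z/p^{a_i},\qquad a_1,\dots,a_r\ge m .$$
*Hence $\ker GV^j$ contains an element of order $p^m$ for every $j\in[1,\ell_0]$.*

Given $N$, $E$ and $F_0$, all but finitely many $p$ are allowed. For instance, take $N=2$, $p=7$, $F_0=\mathbb Q(i)$ and $E\colon y^2+y=x^3-x^2$. The kernels are then unbounded over CM fields of degree $14$.

These examples satisfy every part of $(\mathcal H)$ other than the general conjectures. Under those conjectures, they give minimal Hecke algebras with unbounded Wiles defect. The step of [TU] that fails is its Proposition 5; see Remark 4.1. We do not obtain an example over an imaginary quadratic field, and we do not treat Hida families.

Several ingredients come from earlier work. The Wiles defect was introduced in [TU2]. Venkatesh's formula for it is proved by Fakhruddin and Khare in the appendix to [BKM], and again in [BIK, §5]. It involves the same André–Quillen group, and the case $j=0$ of Theorem 1(5) is essentially a reformulation of it. The defects computed in [BKM] come from singular local deformation rings, whereas the local rings in Theorem 3 are smooth. The cokernel in Theorem 1(1) is an instance of Flach's duality [Fl].

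The choice of the cyclic extension in Theorem 3 follows the method of Mazur and Rubin [MR]. The descent of deformations is in the spirit of Hida's control theorems [Hi, Ch. 5]. Symmetrizing polynomials by Ramsey's theorem is an idea used by Alon and Beigel [AB].

## 2. Notation, hypotheses and results recalled

### 2.1. Local conditions

We use the conditions of [TU, §3.1], with fixed regular weights at $p$. In the Fontaine–Laffaille case $p$ is unramified in $F$. In the ordinary case, let $\mathfrak b\supset\mathfrak u$ be the residual Borel subalgebra and its nilradical. *Strongly distinguished* then means $H^0(F_v,\mathfrak{gl}_N/\mathfrak b)=H^2(F_v,\mathfrak u)=0$. This is the condition under which $\mathcal R$ is constructed in [TU, §4.5].

All the local lifting rings are formally smooth. Their tangent spaces define $\mathcal L=(L_v)$. The group $L_v$ is the unramified subgroup for $v\nmid p$, and the Bloch–Kato subgroup in the Fontaine–Laffaille case.

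We often use the Greenberg–Wiles formula [DDT, §2.3]. For a finite Galois module $W$ over $k$, with $h^i$ denoting dimensions, it reads
$$h^1_{\mathcal L}(W)-h^1_{\mathcal L^\perp}(W^*(1))=h^0(W)-h^0(W^*(1))+\sum_v\big(\dim L_v-h^0(F_v,W)\big).\tag{2.1}$$

### 2.2. The derived deformation ring

We need two facts from [GV], [Cai] and [TU, §4.5 and the beginning of §5]. Neither involves patching.

**(D1)** We have $\pi_0\mathcal R=R$. The tangent groups are $\mathfrak t^i\mathcal R=H^{i+1}_{\mathcal L}(F,\mathrm{Ad}\bar\rho)$ for $i=0,1$, and they vanish for other $i$. By Poitou–Tate duality and (2.1), $\dim\mathfrak t^1\mathcal R-\dim\mathfrak t^0\mathcal R=\ell_0$.

**(D2)** Let $M$ be a finite $\mathcal O_m$-module. The homotopy classes of lifts $\Phi\colon\mathcal R\to\mathcal O_m\oplus M[1]$ of $\lambda\bmod\varpi^m$ form the group $H^2_{\mathcal L}(F,\mathrm{Ad}\rho\otimes M)$, naturally in $M$.

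For $M=\varpi^{-m}\mathcal O/\mathcal O$ this group is Pontryagin dual to $\mathrm{Sel}^*_m$. By definition, $GV_m$ is the dual of the map $\Phi\mapsto\pi_1(\Phi)\in\mathrm{Hom}_R(\pi_1\mathcal R,M)$.

### 2.3. Finiteness of the adjoint Selmer group

The main theorem of [AC] gives $H^1_g(F,\mathrm{Ad}\rho\otimes K)=0$ under the following conditions:

- $p\nmid 2N$, $\zeta_p\notin F$, and $\pi$ is unramified above $p$;
- $\bar\rho$ is absolutely irreducible and decomposed generic, and $\bar\rho(G_{F(\zeta_p)})$ is enormous;
- the Weil–Deligne representations of $\rho$ away from $p$ are generic.

In our setting the last condition is automatic. It holds at $v\mid\mathfrak n$ because the monodromy is regular, and at the unramified places by [AHTW, §4]. A deformation to $K[\epsilon]$ of our type is de Rham, so this vanishing implies (FIN). Further cases of (FIN) are proved in [AHTW].

We also use a corollary stated in the introduction of [AC]. The same vanishing holds for $\mathrm{Sym}^{N-1}$ of a non-CM elliptic curve over a Galois CM field $F$, provided that $p>2N+1$, $\zeta_p\notin F$, and the mod $p$ image contains $\mathrm{SL}_2(\mathbb F_p)$.

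## 3. The Galatius–Venkatesh homomorphism in all degrees

In Sections 3 and 4 we write $\ell=\ell_0$ and $n=\dim\mathfrak t^0\mathcal R$. Put $P=\mathcal O[[x_1,\dots,x_n]]$ and $\mathfrak p=(x_1,\dots,x_n)$. Choose a surjection $P\to R$ sending $\mathfrak p$ into $\ker\lambda$, and let $I\subset\mathfrak p$ be its kernel.

### 3.1. A Koszul model

The following description is standard.

**Lemma 3.1.** *There are generators $f_1,\dots,f_{n+\ell}$ of $I$ such that $\mathcal R$ is equivalent to $P\otimes^{\mathbf L}_{\mathcal O[[y_1,\dots,y_{n+\ell}]]}\mathcal O$, where $y_i\mapsto f_i$. Hence $\pi_\bullet(\mathcal R)$ is the homology algebra of the Koszul complex*
$$\mathcal K=P\otimes{\textstyle\bigwedge^\bullet}\mathcal O^{n+\ell},\qquad de_i=f_i .$$

*Proof.* As usual we identify complete local rings with pro-Artinian objects. Lift the images of the $x_i$ to get a map $P\to\mathcal R$, with homotopy fibre $\mathcal I$. By (D1), the relative tangent complex is concentrated in degree one, where it has dimension $n+\ell$. By the Hurewicz theorem for the cotangent complex, this group is the space of continuous $P$-linear maps $\pi_0\mathcal I\to k$.

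Choose elements of $\pi_0\mathcal I$ dual to a basis. They are elements $f_i\in P$ together with null-homotopies of their images in $\mathcal R$. They therefore define a map from the derived tensor product to $\mathcal R$. This map is a quasi-isomorphism on tangent complexes, hence an equivalence [TU, §4.1]. ∎

Let $J\colon\mathcal O^{n+\ell}\to\mathfrak p/\mathfrak p^2=\mathcal O^n$ send $e_i$ to $f_i$. For $z\in\mathcal K$, let $\bar z\in\bigwedge^\bullet\mathcal O^{n+\ell}$ be its reduction modulo $\mathfrak p$.

**Lemma 3.2.** *We have $\mathrm{Sel}^\vee=\operatorname{coker}J$ and $\mathrm{Sel}^*_m=\ker(J\otimes\mathcal O_m)$, compatibly with both limits in $m$. Under this identification, $GV_m$ sends the class of a cycle $z\in\mathcal K_1$ to $\bar z\bmod\varpi^m$.*

*Proof.* The cokernel of $J$ is $\ker\lambda/(\ker\lambda)^2$, which is dual to $\mathrm{Sel}$.

The cotangent complex of $\mathcal R$ at $\lambda$ is the complex $J$, placed in degrees $1$ and $0$. So the group in (D2) is the cokernel of ${}^tJ\colon M^n\to M^{n+\ell}$. The class of $(\mu_i)\in M^{n+\ell}$ is represented by the map sending each variable to $0$ and the cell $e_i$ to the loop $\mu_i$. This map sends a cycle $\sum z_ie_i$ to $\sum\lambda(z_i)\mu_i$. Now take Pontryagin duals. ∎

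By (FIN), $J$ has rank $n$. So $S=\ker J$ is a direct summand of rank $\ell$. After a change of basis over $\mathcal O$ we may assume
$$S=\mathcal Oe_{n+1}\oplus\dots\oplus\mathcal Oe_{n+\ell},\qquad f_{n+1},\dots,f_{n+\ell}\in\mathfrak p^2 .$$
The restriction $J_0$ of $J$ to the span of $e_1,\dots,e_n$ has determinant of valuation $\operatorname{lg}\mathrm{Sel}$.

### 3.2. Construction of the homomorphism

Let $\partial_i$ be contraction with the $i$-th coordinate form. For $z\in\mathcal K_j$ we have
$$dz\equiv\sum_{i\le n}f_i\,\partial_i\bar z\pmod{\mathfrak p^2\mathcal K_{j-1}}.$$
The elements $f_1,\dots,f_n$ are linearly independent in $\mathfrak p/\mathfrak p^2$. Therefore
$$dz\in\mathfrak p^2\mathcal K_{j-1}\iff\bar z\in{\textstyle\bigwedge^j}S .$$
In particular cycles reduce into $\bigwedge^\bullet S$. Boundaries reduce to zero. So $z\mapsto\bar z$ defines an algebra homomorphism $\mathrm{gv}_\bullet$, and $\mathrm{gv}_1=\varprojlim GV_m$ by Lemma 3.2. Let $\Lambda_j$ be the image of $\mathrm{gv}_j$, so that $C_j=\bigwedge^jS/\Lambda_j$.

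The elements $f_1,\dots,f_n$ form a regular system of parameters of $P_{\mathfrak p}$. Hence the map $\mathcal K_{\mathfrak p}\to\bigwedge^\bullet S\otimes K$ which kills $\mathfrak p$ and $e_1,\dots,e_n$ is a quasi-isomorphism. Since $R_{\mathfrak p}=K$, this says that $\mathrm{gv}_\bullet\otimes K$ is an isomorphism.

It follows that $\ker\mathrm{gv}_j$ is the torsion submodule and that $C_j$ is finite. Uniqueness follows as well, because the source is generated in degree one after inverting $p$ and the target is torsion-free. Finally $\pi_j(\mathcal R)\otimes_RK/\mathcal O=\Lambda_j\otimes K/\mathcal O$, so $GV^j$ is surjective with kernel $C_j$.

### 3.3. Proof of parts (1)–(4) of Theorem 1

Let $Z_j\subset\mathcal K_j$ be the cycles, and put $B_{j-1}=d\mathcal K_j$. The differential identifies $\mathcal K_j/(Z_j+\mathfrak p\mathcal K_j)$ with $B_{j-1}/\mathfrak pB_{j-1}$. The equivalence in §3.2 then gives
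$$C_j\cong\frac{B_{j-1}\cap\mathfrak p^2\mathcal K_{j-1}}{\mathfrak pB_{j-1}}\qquad(j\geq 1).\tag{3.1}$$
Any $n+\ell$ generators of $I$ may be used here, since two such systems differ by an invertible matrix over $P$.

*Part (1).* For $j=1$, the right side of (3.1) is $\ker(I/\mathfrak pI\to\mathfrak p/\mathfrak p^2)$. By the Jacobi–Zariski sequence this is $D_1(R/\mathcal O;\mathcal O)$. The same holds for any presentation, minimal or not, whose variables lie in $\ker\lambda$. For such a presentation with $n$ variables, the image of $I$ in $\mathfrak p/\mathfrak p^2$ is free of rank $n$. Thus
$$D_1(R/\mathcal O;\mathcal O)=(I\cap\mathfrak p^2)/\mathfrak pI,\qquad I/\mathfrak pI\cong\mathcal O^n\oplus D_1(R/\mathcal O;\mathcal O).\tag{3.2}$$
By Lemma 3.2, $\mathrm{Sel}^*=(S\otimes K/\mathcal O)\oplus\ker(J_0\otimes K/\mathcal O)$. The first summand is the image of $GV$. The second is isomorphic to $\operatorname{coker}J_0=\mathrm{Sel}^\vee$.

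*Part (2).* A linear form on $S$ extends to $\mathcal O^{n+\ell}$, and contraction with the extension anticommutes with $d$. So the subalgebra $\Lambda_\bullet\subset\bigwedge^\bullet S$ is stable under all contractions.

Choose a basis $(s_i)$ of $S$ with $\Lambda_1=\bigoplus\varpi^{a_i}\mathcal Os_i$, and let $(s_T)$ be the associated basis of $\bigwedge^jS$. Taking products shows that $\varpi^{\sum_{i\in T}a_i}s_T\in\Lambda_j$. Conversely, let $w=\sum w_Ts_T\in\Lambda_j$ and $i\in T$. Contracting $w$ with the coordinate forms indexed by $T\setminus\{i\}$ gives an element of $\Lambda_1$ whose $s_i$-coordinate is $\pm w_T$. So $\varpi^{a_i}$ divides $w_T$. These two inclusions give the two surjections.

*Part (3).* Write $\Lambda_\ell=\varpi^\delta\bigwedge^\ell S$. Contracting gives $\varpi^\delta\bigwedge^jS\subset\Lambda_j$ for every $j$.

To bound $\delta$, write $f_i=\sum_ta_{it}x_t$ with $a_{it}\in P$. Let $\iota_t$ be contraction with the form $e_i\mapsto a_{it}$, so that $d=\sum x_t\iota_t$. The $\iota_t$ anticommute and have square zero. Hence $\iota_1\cdots\iota_n(e_1\wedge\dots\wedge e_{n+\ell})$ is a cycle. Its reduction is $\pm\det(J_0)\,e_{n+1}\wedge\dots\wedge e_{n+\ell}$, so $\delta\le\operatorname{lg}\mathrm{Sel}$.

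*Part (4).* By (2), for $1\le j\le\ell$ we have $C_j=0$ if and only if $C_1=0$. By (3.2) and Nakayama's lemma, $C_1=0$ if and only if $R$ has a presentation with as many relations as variables. ∎

Reducing $\mathrm{gv}_\bullet$ modulo $\varpi^m$ and using $S/\varpi^m\to\mathrm{Sel}_m^*$, we obtain algebra homomorphisms
$$\pi_\bullet(\mathcal R)\otimes_R\mathcal O_m\to{\textstyle\bigwedge^\bullet}\mathrm{Sel}^*_m$$
extending $GV_m$. No truncation is needed, and no inequality between $p$ and $\ell_0$.

## 4. Duality and congruence modules

We prove Theorem 1(5). Assume that $R$ is finite over $\mathcal O$, and put $\phi=\operatorname{lg}\mathrm{Sel}$.

The ideal $(\varpi)+\mathfrak pI$ is primary to the maximal ideal of $P$. By prime avoidance, we can successively add elements of $\mathfrak pI$ to $f_1,\dots,f_n$ so that $\varpi,f_1,\dots,f_n$ becomes a system of parameters. This changes the generators by a matrix congruent to $1$ modulo $\mathfrak p$. It therefore does not affect $J$, $S$ or $\mathrm{gv}_\bullet$.

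The ring $A=P/(f_1,\dots,f_n)$ is now a finite flat complete intersection. Killing $f_i$ and $e_i$ for $i\le n$ gives a quasi-isomorphism of differential graded algebras
$$\mathcal K\to\mathcal K'=A\otimes{\textstyle\bigwedge^\bullet}S ,$$
and $\mathrm{gv}_\bullet$ is induced by $\lambda\otimes1$. Since $A_{\mathfrak p}=K$, the point $\lambda$ defines an idempotent of $A\otimes K$ lifting $\mathsf e$, which we denote by the same letter. The complex $\mathsf e\mathcal K'\otimes K$ is $\bigwedge^\bullet S\otimes K$, with zero differential.

Let $\mathrm{tr}$ generate the free $A$-module $\mathrm{Hom}_{\mathcal O}(A,\mathcal O)$. It identifies $A[\mathfrak p]$ with $\mathrm{Hom}_{\mathcal O}(A/\mathfrak pA,\mathcal O)$, so $\mathrm{tr}(A[\mathfrak p])=\mathcal O$. By Tate's theorem [dSRS, Prop. 2.1], $A[\mathfrak p]$ is generated by $\det(a_{it})_{i,t\le n}$, which equals $\det(J_0)\,\mathsf e$. Hence $\mathrm{tr}(\mathsf e)$ has valuation $-\phi$.

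Fix an isomorphism $\bigwedge^\ell S\cong\mathcal O$. The pairings
$$\mathcal K'_j\times\mathcal K'_{\ell-j}\to\mathcal O,\qquad\langle u,v\rangle=\mathrm{tr}(uv),$$
are perfect, and they are compatible with $d$ up to sign. Let $\bar\pi_j$ denote $\pi_j(\mathcal R)$ modulo torsion. By the universal coefficient theorem we get perfect pairings $\bar\pi_j\times\bar\pi_{\ell-j}\to\mathcal O$.

We have $\mathsf e\bar\pi_j=\Lambda_j$. By perfectness, an element $w\in\bigwedge^jS\otimes K$ lies in $\bar\pi_j$ if and only if $\langle w,\bar\pi_{\ell-j}\rangle\subset\mathcal O$. This condition reads $\mathrm{tr}(\mathsf e)\,w\wedge\Lambda_{\ell-j}\subset\mathcal O$. Therefore
$$\bar\pi_j\cap\mathsf e\bar\pi_j=\varpi^\phi\Lambda_{\ell-j}^*,\qquad\Psi(\pi_j(\mathcal R))=\Lambda_j/\varpi^\phi\Lambda^*_{\ell-j},$$
where $*$ denotes the dual lattice for the wedge product.

The lattice $\Lambda^*_{\ell-j}$ contains $\bigwedge^jS$ with colength $\operatorname{lg}C_{\ell-j}$. So
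$$\operatorname{lg}\Psi(\pi_j(\mathcal R))=\binom\ell j\phi-\operatorname{lg}C_{\ell-j}-\operatorname{lg}C_j.$$
Since $C_0=0$, the case $j=0$ gives the value of $\delta$. This completes the proof of Theorem 1. ∎

*Proof of Corollary 2.* Under $(\mathcal H)$, the theorems of Calegari–Geraghty, Galatius–Venkatesh and Cai give $R\cong\mathbb T$ and $H^{q_s-j}_{\mathfrak m}\cong\pi_j(\mathcal R)$ as $R$-modules; see [TU, §4.6]. So $R$ is finite and (FIN) holds. The formula is then Theorem 1(5).

At least one of $j$ and $\ell_0-j$ is positive, so Theorem 1(4) applies. For finite $R$, the condition there says that $R$ is a flat complete intersection. ∎

**Remark 4.1.** Take $P=\mathcal O[[x]]$ and $(f_1,f_2)=(\varpi^ax,x^2)$ with $a\ge1$. Then $S=\mathcal Oe_2$, and $Z_1$ is generated by $xe_1-\varpi^ae_2$. So $GV$ is multiplication by $\varpi^a$ on $K/\mathcal O$.

This derived ring has the form $R_\infty\otimes^{\mathbf L}_{S_\infty}\mathcal O$ for a finite map of power series rings. That form is all that the proofs of [TU, Proposition 5] use. The proposition asserts that the dual of $GV_m$ is surjective, and the example contradicts it.

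**Remark 4.2.** Both bounds in Theorem 1(2) are attained by Koszul algebras, so $C_1$ does not determine $C_j$.

For the relations $(\varpi^{a_i}x_i,\,x_i^2)_{1\le i\le\ell}$, all congruence modules vanish. Part (5) then forces equality in the upper bound.

For the relations $x_i(x_i-\varpi^a)$ with $0\le i\le\ell$ and $x_0x_i$ with $1\le i\le\ell$, reduction modulo $\varpi^a$ shows that $\Lambda_1\subset\varpi^aS$. The element $x_0-\varpi^a$ gives a cycle in $\mathcal K'_\ell$, so $\delta\le a$. Hence $C_j\cong(\mathcal O/\varpi^a)^{\binom\ell j}$ for $1\le j\le\ell$, which is the lower bound.

## 5. Taylor–Wiles places and quadratic relations

We now take up the notation of Theorem 3, with $\mathcal O=\mathbb Z_p$ and $k=\mathbb F_p$. Enlarging $\mathcal O$ only extends scalars in $R$ and in $D_1(R/\mathcal O;\mathcal O)$.

The proof has three steps.

1. We construct a Taylor–Wiles deformation ring over $F_0$ with a fixed number of relations over its group algebra, and with quadratic parts of very large rank.
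2. We realize a ring of this kind as the minimal deformation ring of a cyclic extension $F$.
3. We show that large rank forces the constant terms of all syzygies to be divisible by a high power of $p$.

### 5.1. Galois modules

Let $\Sigma$ be the set of places of $F_0^+$ which divide $p\Delta_E$ or ramify in $F_0$. Let $\chi$ be the quadratic character of $F_0/F_0^+$, and put $M=F_0(E[p])$. Every solvable Galois subextension of $\mathbb Q(E[p])$ lies in $\mathbb Q(\zeta_p)$, and $p$ is unramified in $F_0$. Hence
$$\mathrm{Gal}(M/F_0^+)=\mathrm{GL}_2(k)\times\mathrm{Gal}(F_0/F_0^+).$$

Let $\mathfrak g$ be the trace zero part of $\mathrm{Ad}\bar\rho$. Since $p>2N-2$, the Clebsch–Gordan decomposition holds for the algebraic group $\mathrm{GL}_2$ over $\mathbb Z_p$. It gives
$$\mathfrak g=\bigoplus_{i=1}^{N-1}W_i,\qquad W_i=\mathrm{Sym}^{2i}E[p]\otimes{\det}^{-i},\qquad W_1=\mathfrak{sl}_2 .$$
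Let $\mathcal W$ be the set of the $2N-2$ self-dual modules $W_i$ and $W_i\otimes\chi$. The Selmer groups of $\mathfrak g$ over $F_0$ considered below are direct sums of Selmer groups of the $W\in\mathcal W$ over $F_0^+$.

For $W=W_i$ or $W_i\otimes\chi$, the places above $p$ contribute $i[F_0^+:\mathbb Q]$ to (2.1). Each real place contributes $-i$ for one of these two modules and $-i-1$ for the other. Therefore
$$h^1_{\mathcal L^\perp}(F_0^+,W(1))\ge h^1_{\mathcal L}(F_0^+,W)\qquad(W\in\mathcal W).\tag{5.1}$$
From now on we put $n=h^1_{\mathcal L}(F_0,\mathfrak g)$ and $b=h^1_{\mathcal L^\perp}(F_0,\mathfrak g(1))$. The same count gives $b=n+r$.

Let $\mathcal Y$ consist of $k$, $k(1)$, and all $W$ and $W(1)$ with $W\in\mathcal W$. These modules are absolutely irreducible. They are pairwise non-isomorphic, as one sees from their dimensions and the action of the centre of $\mathrm{Gal}(M/F_0^+)$.

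We also have $H^1(M/F_0^+,Y)=0$ for $Y\in\mathcal Y$. Indeed, let $U$ be the upper unipotent subgroup of $\mathrm{SL}_2(k)$. The diagonal torus acts on $H^1(U,\mathrm{Sym}^{2i})$ through a character of weight $\pm(2i+2)$. This character is nontrivial because $0<2i+2\le 2N<p-1$. So $H^1(\mathrm{SL}_2(k),Y)=0$, and $\mathrm{SL}_2(k)$ has index prime to $p$.

### 5.2. Choosing places

Fix $\sigma=\mathrm{diag}(\alpha,\alpha^{-1})\in\mathrm{SL}_2(k)\subset\mathrm{Gal}(M/F_0)$, where $\alpha$ generates $k^\times$. Then $\bar\rho(\sigma)$ has distinct eigenvalues, and $Y^\sigma$ is a line for each $Y\in\mathcal Y$.

A *Taylor–Wiles place* is a place $q\notin\Sigma$ of $F_0^+$ whose Frobenius in $M$ is conjugate to $\sigma$. It splits in $F_0$, and its norm is $1$ modulo $p$. We have
$$H^1(F^+_{0,q},Y)=H^1(F^+_{0,q},k)\otimes Y^{\mathrm{Frob}_q},$$
which has dimension two. We say that a class *vanishes at $q$* if its localization there is zero.

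A class $\xi\in H^1(F_0^+,W_1)$ defines a deformation of $E[p]$ to $k[\epsilon]$. It therefore defines deformations $\rho_\xi$, $\mathfrak g_\xi$ and $Y_\xi$ of $\bar\rho$, $\mathfrak g$ and $Y$.

**Lemma 5.1.** *For each $Y\in\mathcal Y$ let $H_Y\subset H^1(F_0^+,Y)$ be a finite-dimensional subspace.*

*(a) Given linear maps $H_Y\to Y/(\sigma-1)Y$, there are infinitely many Taylor–Wiles places at which they are all given by evaluation at Frobenius.*

*(b) Let $\xi\neq0$ and $W\in\mathcal W$. Suppose that $\tilde u\in H^1(F_0^+,W(1)_\xi)$ has nonzero image $u\in H^1(F_0^+,W(1))$. Then there are infinitely many Taylor–Wiles places at which every $H_Y$ vanishes and $\tilde u$ does not.*

*(c) Let $T\supset\Sigma$ be finite, and let $q\notin T$ be a Taylor–Wiles place at which $H^1(G_{F_0^+,T},k(1))$ vanishes. Then some class in $H^1(F_0^+,k)$ is ramified exactly at $q$ and vanishes at all places of $T$.*

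*Proof.* We claim that evaluation
$$G_M\to\bigoplus_Y\mathrm{Hom}(H_Y,Y)$$
is surjective. Its image is a submodule of a semisimple module. If the image were proper, Schur's lemma would give a nonzero class in some $H_Y$ restricting to zero on $G_M$. This contradicts $H^1(M/F_0^+,Y)=0$. Part (a) follows by multiplying a lift of $\sigma$ by a suitable element of $G_M$ and applying Chebotarev's theorem.

For (b), choose $\nu\in\mathfrak{sl}_2$ and $w\in W(1)$ such that $\nu w$ is a nonzero vector of weight zero. The claim, applied to the classes $\xi$ and $u$, gives $\gamma_1,\gamma_2\in G_M$ with
$$\xi(\gamma_1)=\nu,\qquad\xi(\gamma_2)=0,\qquad u(\gamma_2)=w.$$
Let $\gamma=\gamma_1\gamma_2\gamma_1^{-1}\gamma_2^{-1}$. Then $\xi$ and all classes of the $H_Y$ vanish on $\gamma$. Since $\gamma_2$ acts trivially on $W(1)_\xi$,
$$\tilde u(\gamma)=(\gamma_1-1)\tilde u(\gamma_2)=\epsilon\,\nu w .$$

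Work in a finite Galois group through which all these modules and cocycles factor. Choose a lift $\sigma_0$ of $\sigma$ of order prime to $p$. Every cocycle takes $\sigma_0$ into the image of $\sigma_0-1$. The vector $\epsilon\nu w$ is nonzero and fixed by $\sigma_0$, so it is not in that image. Places with Frobenius $\gamma\sigma_0$ therefore have the required properties.

For (c), apply (2.1) to $k$, with the zero condition on $T$ and the unramified condition elsewhere. Removing the condition at $q$ leaves the dual Selmer group unchanged and raises the local term by one. ∎

### 5.3. Presentations

Let $Q$ be a finite set of Taylor–Wiles places. Let $R_Q$ classify the deformations of $\bar\rho|_{G_{F_0}}$ which have determinant $\det\rho$, satisfy the minimal and Fontaine–Laffaille conditions outside $Q$, and send inertia above $Q$ to a group of exponent dividing $p$.

At a place of $F_0$ above $Q$, every deformation is a sum of $N$ characters. Their restrictions to inertia make $R_Q$ an algebra over $\mathcal O[\Delta_Q]$, where
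$$\Delta_Q\cong(\mathbb Z/p)^{2(N-1)|Q|}.$$
For $Q\subset Q'$ we have $R_Q=R_{Q'}\otimes_{\mathcal O[\Delta_{Q'}]}\mathcal O[\Delta_Q]$.

**Lemma 5.2.** *For every $Q$ there is a presentation*
$$R_Q=\mathcal O[\Delta_Q][[x_1,\dots,x_n]]/(h_1,\dots,h_b),\qquad\lambda(x_i)=0.\tag{5.2}$$

*Proof.* This is Mazur's obstruction argument; compare [CHT, §2.2]. The relative tangent space of $R_Q$ over $\mathcal O[\Delta_Q]$ is $H^1_{\mathcal L}(F_0,\mathfrak g)$. So there is a surjection onto $R_Q$ from $P'=\mathcal O[\Delta_Q][[x_1,\dots,x_n]]$ which is bijective on relative tangent spaces. Let $\mathfrak J$ be its kernel. A nonzero linear form $\varphi$ on $\mathfrak J/\mathfrak m_{P'}\mathfrak J$ gives a small extension $P'_\varphi\to R_Q$.

The universal representation lifts locally to $P'_\varphi$. Outside $Q$ this follows from smoothness. Above $Q$ we lift the $N$ characters, with their restrictions to inertia prescribed by the $\mathcal O[\Delta_Q]$-structure. Two such lifts differ by an unramified class. The global obstruction therefore lies in $H^2_{\mathcal L}(F_0,\mathfrak g)$, and it is linear in $\varphi$. This space has dimension $b$ by Poitou–Tate duality.

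If the obstruction vanished, we would get an $\mathcal O[\Delta_Q]$-algebra section $R_Q\to P'_\varphi$. It would be surjective on relative cotangent spaces, hence surjective, which is impossible. So $\mathfrak J$ can be generated by $b$ elements. ∎

The numbers $n$ and $b$ do not depend on $Q$. Choose a basis $(\tau_i)$ of $\Delta_Q$ and put $t_i=\tau_i-1$, so that $k[\Delta_Q]=k[t]/(t_i^p)$.

**Proposition 5.3.** *For every $s\ge1$ there is a nonempty finite set $Q$ of Taylor–Wiles places with the following properties.*

*(a) Some $\theta\in H^1(F_0^+,k)$ is ramified exactly at $Q$ and vanishes at all places of $\Sigma$.*

*(b) In any presentation (5.2), the $h_j\bmod p$ have no linear terms. Let $\beta_j$ be the quadratic part of $h_j|_{x=0}\bmod p$, viewed as a form on $\mathrm{Hom}(\Delta_Q,k)$. Then $\sum z_j\beta_j$ has rank greater than $s$ for every nonzero $z\in k^b$.*

*Proof.* Call a Taylor–Wiles place *null* if $H^1(G_{F_0^+,\Sigma},k(1))$ and all the groups $H^1_{\mathcal L^\perp}(F_0^+,W(1))$ vanish there. There are infinitely many null places by Lemma 5.1(a). We shall use only these, so (a) follows by adding characters given by Lemma 5.1(c).

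Let $\mathcal L_Q$ be obtained from $\mathcal L$ by removing the conditions at $Q$. Null places do not change the dual Selmer groups. So (2.1) gives
$$h^1_{\mathcal L_Q}(F_0^+,W)=h^1_{\mathcal L}(F_0^+,W)+|Q|\qquad(W\in\mathcal W).$$
The tangent space $V=H^1_{\mathcal L_Q}(F_0,\mathfrak g)$ of $R_Q$ thus has dimension $n+\dim\Delta_Q$. Hence the $h_j\bmod p$ have no linear terms. Let $B_j$ be the polar form, on all of $V$, of the quadratic part of $h_j\bmod p$.

*Choice of $Q$.* First take a large set $Q_0$ of null places. We can then find a subspace $\Xi\subset H^1_{\mathcal L_{Q_0}}(F_0^+,W_1)$ of dimension $s+2n+1$ which vanishes at all places of $\Sigma$.

Consider the triples $(\xi,W,\tilde u)$ in which $0\ne\xi\in\Xi$, $W\in\mathcal W$, and $\tilde u\in H^1(G_{F_0^+,\Sigma\cup Q_0},W(1)_\xi)$ has nonzero reduction modulo $\epsilon$. There are finitely many. For each one, Lemma 5.1(b) gives a null place at which $\tilde u$ does not vanish. Add these places to $Q_0$ to obtain $Q$. We regard $\Xi$ as a subspace of $V$.

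*The dual Selmer group of $\mathfrak g_\xi$.* Fix $0\neq\xi\in\Xi$. Above $\Sigma$ we have $\mathfrak g_\xi\cong\mathfrak g\otimes k[\epsilon]$, and there we impose the condition $L_v\otimes k[\epsilon]$. We impose no condition above $Q$, and the unramified condition elsewhere. We again write $\mathcal L_Q$ for these conditions. The coefficient of $\epsilon$ in the trace form makes $\mathfrak g_\xi$ self-dual.

A class in $H^1_{\mathcal L_Q^\perp}(F_0,\mathfrak g_\xi(1))$ vanishes above $Q$, so it is unramified outside $\Sigma\cup Q_0$. By the choice of $Q$, its reduction modulo $\epsilon$ is zero. It therefore has the form $\epsilon u$ with $u\in H^1(F_0,\mathfrak g(1))$.

The class $u$ satisfies $\mathcal L^\perp$ outside $Q$. Above $Q$, the representation $\rho_\xi$ is a sum of residually distinct characters. So $\mathfrak g_\xi(1)\to\mathfrak g(1)$ is surjective on local invariants, and multiplication by $\epsilon$ is injective on local $H^1$. Thus $u$ vanishes above $Q$. We conclude that
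$$h^1_{\mathcal L_Q^\perp}(F_0,\mathfrak g_\xi(1))\le b.$$
Every term on the right side of (2.1) for $\mathfrak g_\xi$ is twice the corresponding term for $\mathfrak g$. Hence
$$h^1_{\mathcal L_Q}(F_0,\mathfrak g_\xi)\le2(\dim V-b)+b=2\dim V-b.\tag{5.3}$$

*The rank.* The group $H^1_{\mathcal L_Q}(F_0,\mathfrak g_\xi)$ classifies the homomorphisms $R_Q\to k[\epsilon,\epsilon']/(\epsilon^2,\epsilon'^2)$ which reduce to $\xi$ modulo $\epsilon'$. The condition on the exponent of inertia is automatic here, since $p\ge3$.

In the coordinates of (5.2), these homomorphisms are the points $\epsilon\xi+\epsilon'y+\epsilon\epsilon'y'$ with $y,y'\in V$ and $B_j(\xi,y)=0$ for all $j$. By (5.3), the $b$ linear forms $B_j(\xi,\cdot)$ must be linearly independent.

So for $z\ne0$, the radical of $\sum z_jB_j$ meets $\Xi$ trivially, and this form has rank at least $s+2n+1$. Restriction to the subspace $x=0$, of codimension $n$, lowers the rank by at most $2n$. ∎

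## 6. The kernel after cyclic base change

### 6.1. Choice of the extension

Call $\theta\in H^1(F_0^+,k)$ *admissible* if it vanishes at all places of $\Sigma$ and its ramification set $Q_\theta$ is a nonempty set of Taylor–Wiles places. Define $\mathcal L(\theta)$ by replacing the unramified condition at each $q\in Q_\theta$ by the line $\theta\otimes W^{\mathrm{Frob}_q}$. The local dimensions are unchanged, so (5.1) also holds for $\mathcal L(\theta)$.

**Proposition 6.1.** *Let $Q$ be as in Proposition 5.3. There is an admissible $\theta$ with $Q_\theta\supset Q$ and $H^1_{\mathcal L(\theta)}(F_0^+,W)=0$ for all $W\in\mathcal W$.*

*Proof.* Start with the character of Proposition 5.3(a). We show how to lower the sum of the dimensions of these groups whenever it is positive.

Suppose that $0\ne y_0\in H^1_{\mathcal L(\theta)}(F_0^+,W_0)$ for some $W_0\in\mathcal W$. By (5.1), the dual Selmer group contains a class $u\ne0$. By Lemma 5.1(a), there is a Taylor–Wiles place $q\notin Q_\theta$ at which $y_0$, $u$ and $\theta$ are all nonzero, while $H^1(G_{F_0^+,\Sigma\cup Q_\theta},k(1))$ vanishes. Let $\theta'$ be given by Lemma 5.1(c) with $T=\Sigma\cup Q_\theta$. For $a\in k^\times$ the character $\theta+a\theta'$ is admissible, and it defines the same conditions as $\theta$ away from $q$.

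For $W\in\mathcal W$, consider the Selmer group for $\mathcal L(\theta)$ with no condition at $q$. On this group, write localization at $q$ as
$$y\mapsto\big(\mu_W(y)\,\theta+\mu'_W(y)\,\theta'\big)\otimes w,$$
where $w$ spans $W^{\mathrm{Frob}_q}$. The Selmer group for $\theta$ is $\ker\mu'_W$. The one for $\theta+a\theta'$ is $\ker(\mu'_W-a\mu_W)$. The latter has larger dimension only if $\mu'_W=a\mu_W\ne0$, which excludes at most one value of $a$.

For $W=W_0$, global reciprocity against $u$ gives $\mu'_W=0$, while $\mu_W(y_0)\ne0$. So the dimension drops for every $a\in k^\times$. The other modules exclude at most $2N-3<p-1$ values of $a$, and any remaining value will do. ∎

Fix such a $\theta$ and put $Q'=Q_\theta$. The field cut out by $\theta$ is Galois of odd degree over $F_0^+$, hence totally real. Its compositum $F$ with $F_0$ is a CM field, and $G=\mathrm{Gal}(F/F_0)$ has order $p$. All places above $\Sigma$ split in $F/F_0$.

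We check the hypotheses of Theorem 1 over $F$.

- The image of $G_F$ on $E[p]$ is still $\mathrm{GL}_2(k)$. This gives (IRR), and by §§5.1–5.2 the group $\bar\rho(G_{F(\zeta_p)})$ is enormous.
- The assumption on $\Delta_E$ gives (MIN).
- The prime $p$ is unramified in $F$, and $\rho$ is Fontaine–Laffaille.
- The corollary recalled in §2.3 applies over the Galois closure of $F$, which is CM, solvable and unramified at $p$. Restriction is injective with $K$-coefficients, so (FIN) holds over $F$.

Finally, all symmetric powers of a semistable elliptic curve over $\mathbb Q$ are automorphic [NT]. Solvable base change [ArC] gives a cohomological representation over $F$. It is cuspidal because $\rho$ remains irreducible.

### 6.2. Descent of deformations

**Proposition 6.2.** *Let $R^0$ be the minimal deformation ring over $F$ with fixed determinant. Restriction induces an isomorphism $R^0\cong R_{Q'}$.*

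*Proof.* The extension $F/F_0$ is tamely and totally ramified at the places above $Q'$, and unramified elsewhere. So a deformation classified by $R_{Q'}$ becomes minimal over $F$. We construct an inverse to restriction.

The group $G$ acts on $R^0$. Each place $w$ of $F$ above $Q'$ is fixed by $G$. So $G$ fixes the coefficients of the characteristic polynomial of $\mathrm{Frob}_w$ in the universal deformation $\rho^0$. We claim that these coefficients generate $R^0$ topologically.

Since $\bar\rho(\mathrm{Frob}_w)$ has distinct eigenvalues, a tangent vector killing these coefficients lies in
$$H=\{y\in H^1_{\mathcal L}(F,\mathfrak g): y_w=0\text{ for all }w\text{ above }Q'\}.$$
As $H^0(F,\mathfrak g)=0$, an element of $H^G$ is the restriction of a class $y_0\in H^1(F_0,\mathfrak g)$. This class satisfies $\mathcal L$ outside $Q'$. At a place $v$ above $Q'$ it lies in the kernel of restriction to $F_w$, which is $\theta\otimes\mathfrak g^{\mathrm{Frob}_v}$. Proposition 6.1 gives $y_0=0$.

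So $H^G=0$, and $H=0$ because $G$ is a $p$-group. This proves the claim, and it follows that $G$ acts trivially on $R^0$.

For each $\gamma\in G_{F_0}$ there is therefore a lift $A_\gamma\in\mathrm{GL}_N(R^0)$ of $\bar\rho(\gamma)$ such that
$$A_\gamma\,\rho^0(g)\,A_\gamma^{-1}=\rho^0(\gamma g\gamma^{-1})\qquad(g\in G_F).$$
By Schur's lemma, and because $p\nmid N$, exactly one such lift has determinant $\det\rho(\gamma)$. By uniqueness, $\gamma\mapsto A_\gamma$ is a representation extending $\rho^0$, and it is the only extension with this reduction and determinant.

It satisfies the required conditions outside $Q'$. Its inertia above $Q'$ acts through $G$. So it is classified by $R_{Q'}$, and it gives the inverse map. ∎

### 6.3. A lemma on group rings

Let $\zeta$ be a primitive $p$-th root of unity, and put $\eta=\zeta-1$. We extend characters linearly to group rings.

**Lemma 6.3.** *Given $b',m\ge1$, there is an integer $s$ with the following property. Let $\Delta$ be a finite elementary abelian $p$-group with characters $\psi_1,\dots,\psi_s$. Let $\mathcal A$ be a set of at most $b'$ elements of the augmentation ideal of $\mathbb Z_p[\Delta]$. Then there are indices $i\ne i'$ and a character $\psi$ such that, for all $h\in\mathcal A$,*
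$$(\psi_i\psi_{i'}^{-1})(h)\in(\eta^2),\qquad\psi(h)\equiv p^m\,(\psi_i\psi_{i'}^{-1})(h)\pmod{p^m\eta^3}.$$

*Proof.* Pushing forward along $(\psi_1,\dots,\psi_s)$, we may assume that $\Delta=(\mathbb Z/p)^s$ and that the $\psi_i$ are the coordinate characters. Expand each $h\in\mathcal A$ in the monomials
$$t_{i_1}^{a_1}\cdots t_{i_l}^{a_l},\qquad l\ge1,\quad i_1<\dots<i_l,\quad 1\le a_1,\dots,a_l<p .$$
For each $l\le2p^m$, colour the subset $\{i_1,\dots,i_l\}$ by the coefficients of these monomials modulo $p^{m+2}$, for all exponents and all $h\in\mathcal A$. The number of colours is bounded in terms of $p$, $m$ and $b'$.

By Ramsey's theorem, for large $s$ there is a set of $2p^m$ indices on which all these colourings are constant. Renumber it as $1,\dots,2p^m$, and put the other $t_i$ equal to zero. Modulo $p^{m+2}$, each $h$ becomes a $\mathbb Z_p$-linear combination of the sums
$$M_{a_1,\dots,a_l}=\sum_{i_1<\dots<i_l}t_{i_1}^{a_1}\cdots t_{i_l}^{a_l}.$$
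It is enough to prove the two assertions for these sums, with $(i,i')=(1,2)$ and
$$\psi=\prod_{j=1}^{p^m}\psi_{2j-1}\psi_{2j}^{-1}.$$

Take non-commuting variables $X_1,\dots,X_{p-1}$, and put $\mathcal E(t)=1+\sum_at^aX_a$. Then $M_{a_1,\dots,a_l}$ is the coefficient of $X_{a_1}\cdots X_{a_l}$ in the product $\mathcal E(t_1)\cdots\mathcal E(t_{2p^m})$. Since $\zeta+\zeta^{-1}-2\in(\eta^2)$, the character $\psi_1\psi_2^{-1}$ sends this product to
$$\mathcal E(\zeta-1)\,\mathcal E(\zeta^{-1}-1)=1+\eta^2Z,$$
where $Z$ has integral coefficients. The character $\psi$ sends it to $(1+\eta^2Z)^{p^m}$.

For $2\le j\le p^m$, the $\eta$-adic valuation of $\binom{p^m}j\eta^{2j}$ is $(p-1)(m-v_p(j))+2j$. This is at least $(p-1)m+3$, because $(p-1)v_p(j)\le j-1$. Hence
$$(1+\eta^2Z)^{p^m}\equiv1+p^m\eta^2Z\pmod{p^m\eta^3}.$$
Comparing coefficients proves the lemma. ∎

### 6.4. Proof of Theorem 3

Given $m$, let $s$ be as in Lemma 6.3 with $b'=2b$. Choose $Q$ by Proposition 5.3, and then $Q'$ and $F$ as in §6.1.

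Let $\mathrm{Cl}$ be the $p$-part of the class group of $F$. The determinant of a minimal deformation differs from $\det\rho$ by an everywhere unramified character. At $p$ this holds because the local ring is smooth and its $\mathcal O$-points are crystalline of fixed weights. Since $p\nmid N$, twisting gives $R=R^0\otimes\mathcal O[\mathrm{Cl}]$. By Lemma 5.2 and Proposition 6.2,
$$R=P'/\mathfrak J,\qquad P'=\mathcal O[\mathrm{Cl}\times\Delta_{Q'}][[x_1,\dots,x_n]],\qquad\mathfrak J=(h_1,\dots,h_b),$$
where the $h_j$ do not involve $\mathrm{Cl}$. Put
$$U=\Big\{(\lambda(z_j))_j\ :\ z_j\in P',\ \sum z_jh_j=0\Big\}\subset\mathcal O^b .$$

**Claim.** $U\subset p^{m+1}\mathcal O^b$.

Suppose that $\sum z_jh_j=0$ and $(\lambda(z_j))_j=p^cz^0$, where $z^0\in\mathcal O^b$ is nonzero modulo $p$. The projection $\mathrm{Cl}\times\Delta_{Q'}\to\Delta_Q$ turns our presentation into a presentation (5.2) of $R_Q$. Apply it and put $x=0$, keeping the same names for the images. With $h=\sum z^0_jh_j$ we obtain
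$$p^ch=-\sum_j\big(z_j-\lambda(z_j)\big)h_j\qquad\text{in }\mathbb Z_p[\Delta_Q].\tag{6.1}$$

By Proposition 5.3, the form $\beta=\sum z_j^0\beta_j$ has rank greater than $s$. A quadratic form of rank at least two over $k$ represents $1$. So there are pairwise orthogonal $y_1,\dots,y_s\in\mathrm{Hom}(\Delta_Q,k)$ with $\beta(y_i)=1$.

Put $\psi_i=\zeta^{y_i}$. The linear terms of $h$ are divisible by $p$. Hence, for $i\ne i'$,
$$(\psi_i\psi_{i'}^{-1})(h)\equiv\beta(y_i-y_{i'})\,\eta^2=2\eta^2\pmod{\eta^3}.$$

Apply Lemma 6.3 to the $2b$ elements $h_j$ and $z_j-\lambda(z_j)$. The resulting character $\psi$ sends all of them into $(p^m\eta^2)$. By linearity, $\psi(h)$ generates this ideal. Applying $\psi$ to (6.1) gives $p^c\in(p^m\eta^2)$. So $c\ge m+1$, and the claim is proved.

Now let $\mathfrak p'$ be the kernel of $\lambda$ on $P'$. Then $\mathfrak J/\mathfrak p'\mathfrak J=\mathcal O^b/U$. Consider the map
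$$\mathcal O^b\to\mathfrak p'/\mathfrak p'^2=\mathrm{Cl}\oplus\Delta_{Q'}\oplus\mathcal O^n$$
defined by the $h_j$. Let $S'$ be its kernel, and let $S''$ be the kernel of its last component. Then $S''$ is a direct summand of rank at least $b-n=r$, and $pS''\subset S'\subset S''$. By the claim, $U\subset p^{m+1}S''\subset p^mS'$. Therefore
$$(\mathfrak J\cap\mathfrak p'^2)/\mathfrak p'\mathfrak J=S'/U$$
surjects onto $(\mathbb Z/p^m)^r$.

Write $P'$ as a quotient of a power series ring $P$, using one new variable and one relation for each cyclic factor of $\mathrm{Cl}\times\Delta_{Q'}$. Let $\mathfrak p$ and $I$ be the inverse images of $\mathfrak p'$ and $\mathfrak J$. An element of $\mathfrak J\cap\mathfrak p'^2$ lifts to $\mathfrak p^2$, and any such lift lies in $I$. By (3.2), $D_1(R/\mathcal O;\mathcal O)$ surjects onto $S'/U$, and hence onto $(\mathbb Z/p^m)^r$.

On the other hand, this presentation of $R$ has exactly $r$ more relations than variables. By (3.2) again, the finite group $D_1(R/\mathcal O;\mathcal O)$ is generated by $r$ elements. So it is a sum of $r$ cyclic groups, each of order at least $p^m$. Parts (1) and (2) of Theorem 1 complete the proof. ∎
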